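\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Stability for the double power 1d NLS: a short proof]
{A short proof of the stability classification for standing waves of the
double power one dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kfoury, Le Coz and Tsai, completing work of Ohta and Maeda, determined which
standing waves of positive frequency are orbitally stable for the nonlinear
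Schr\"odinger equation on the line with a double power nonlinearity. We give a
short proof of their theorem in full. Up to a positive factor, we write the
slope of Grillakis, Shatah and Strauss as a single integral, the same for all
signs of the coefficients, whose integrand decreases with one parameter. The
three thresholds of the classification then come from one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We are concerned with the equation
\begin{equation}\label{eq:nls}
i\partial_t u+\partial_x^2u+a_p|u|^{p-1}u+a_q|u|^{q-1}u=0
\end{equation}
for $u:\R_t\times\R_x\to\mathbb C$. Here $1<p<q<\infty$, and $a_p,a_q$ are
nonzero real numbers, not both negative. A power is called \emph{focusing} if
its coefficient is positive and \emph{defocusing} otherwise. The equation is
locally well-posed in $H^1(\R)$ (see \cite{Ca03}), and its flow preserves the
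energy and the mass
\[
E(u)=\frac12\norm{u_x}_{L^2}^2-\frac{a_p}{p+1}\norm{u}_{L^{p+1}}^{p+1}
-\frac{a_q}{q+1}\norm{u}_{L^{q+1}}^{q+1},
\qquad M(u)=\frac12\norm{u}_{L^2}^2 .
\]

A function $e^{i\omega t}\phi(x)$ solves \eqref{eq:nls}, and is then called a
\emph{standing wave}, when
\begin{equation}\label{eq:ode}
-\phi''+\omega\phi-a_p|\phi|^{p-1}\phi-a_q|\phi|^{q-1}\phi=0.
\end{equation}
The positive frequencies for which \eqref{eq:ode} has a nontrivial solution
vanishing at infinity form the interval $(0,\omega^*)$, where
\[
\omega^*=\sup_{z>0}\left(\frac{2a_p}{p+1}z^{p-1}+\frac{2a_q}{q+1}z^{q-1}\right)
\in(0,\infty].
\]
For each of them, exactly one such solution $\phi_\omega$ is positive and even
(see \cite{BeLi83}). We call the corresponding wave (orbitally) \emph{stable}
if to each $\eps>0$ there corresponds $\delta>0$ such that every solution of
\eqref{eq:nls} with $\norm{u(0)-\phi_\omega}_{H^1}<\delta$ is global and satisfies
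\[
\sup_{t\in\R}\,\inf_{y,\sigma\in\R}
\norm{u(t)-e^{i\sigma}\phi_\omega(\cdot-y)}_{H^1}<\eps .
\]
Otherwise we call it \emph{unstable}. By the theory of Grillakis, Shatah and
Strauss \cite{GrShSt87}, stability is governed by the sign of the \emph{slope}
\[
J(\omega)=\frac{d}{d\omega}M(\phi_\omega).
\]

For a single power, scaling gives this sign at once. For general nonlinearities
on the line, Iliev and Kirchev \cite{IlKi93} expressed $J$ as an integral.
With their formula, Ohta \cite{Oh95} settled many cases of \eqref{eq:nls} and
found that stability may depend on the frequency. Maeda \cite{Ma08} treated most
of the others, leaving open a part of the range $a_p<0<a_q$, $q<5$. In that
range, Fukaya and Hayashi \cite{FuHa21} enlarged the known region of
instability at small frequencies. The classification was completed by Kfoury,
Le Coz and Tsai \cite{KfLeTs22}. Independently, Hayashi \cite{Ha21} found the
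threshold $2p+q=7$ and obtained the classification in the open range for
$p\geq 9/5$.

We use the terminology of \cite{KfLeTs22}. The family
$(\phi_\omega)_{0<\omega<\omega^*}$ has type S if all its waves are stable, and
type U if none is. It has type SU (resp.\ US) if the set of stable frequencies
is $(0,\omega_c)$ (resp.\ $(\omega_c,\omega^*)$) for some
$\omega_c\in(0,\omega^*)$. Our purpose is to give a simpler proof of the
following result.

\begin{theorem}[Kfoury, Le Coz and Tsai \cite{KfLeTs22}]\label{thm:main}
The type of the family $(\phi_\omega)_{0<\omega<\omega^*}$ is as follows.
\begin{enumerate}
\item For $a_p>0$, $a_q>0$: S if $q\leq5$, U if $p\geq5$, and SU if $p<5<q$.
\item For $a_p>0$, $a_q<0$: S if $p\leq5$, and US if $p>5$.
\item For $a_p<0$, $a_q>0$: S if $q\leq7-2p$, US if $7-2p<q<5$, and U if $q\geq5$.
\end{enumerate}
Whenever the stability changes, the wave at the critical frequency $\omega_c$
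is unstable.
\end{theorem}

The main difficulty is to show that $J$ changes sign at most once. In
\cite{KfLeTs22}, the integral giving the slope is multiplied by a power
$\phi_\omega(0)^\gamma$ and then differentiated. Three values of $\gamma$ are
used, according to the signs and the exponents. Two of the resulting cases are
decided by a discriminant, and another by comparing two intervals on which
different estimates hold. The slope is also analyzed asymptotically at both
ends of the frequency interval. The argument of \cite{Ha21} uses hypergeometric
identities and one more derivative of the mass. We know of no later proof.

We replace this analysis by one formula. Let $\alpha=\frac{p-1}2$ and
$\beta=\frac{q-1}2$. We show that $J(\omega)$ is a positive multiple of
$G(\theta)$, where $\theta$ is a monotone function of $\omega$ and
\begin{equation}\label{eq:G}
G(\theta)=2+\int_0^1\left(\frac1{(1-s)^{3/2}}-\frac1{W_\theta(s)^{3/2}}\right)ds,
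\qquad
W_\theta(s)=(1-\theta)\frac{1-s^\alpha}{\alpha}+\theta\,\frac{1-s^\beta}{\beta}.
\end{equation}
Since $W_\theta(s)$ decreases with $\theta$, so does $G$, and this removes the
difficulty for all signs and exponents at once. The three parts of the theorem
correspond to the adjacent intervals $(0,1)$, $(-\infty,0)$ and $(1,\theta^*)$
of the $\theta$-axis, where $\theta^*=\frac{\beta}{\beta-\alpha}$. A single
integration by parts shows that $G(0)$, $G(1)$ and $G(\theta^*)$ have the signs
of $5-p$, $5-q$ and $7-2p-q$.

Several ingredients are borrowed. The quadrature for the mass is the one behind
\cite{IlKi93,Oh95}, and our notation for it follows \cite{Ha21}. The plan of
rescaling by the amplitude and looking for a monotone multiple of the slope is
that of \cite{Ma08,KfLeTs22}. The number $-G(\theta)$ is the finite part of the
divergent integral $\int_0^1W_\theta^{-3/2}ds$, and the use of finite parts to
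differentiate integrals with a singular endpoint goes back to Hadamard
\cite{Had23}. The value of $G(\theta^*)$ is equivalent to the zero frequency
limit computed in \cite{Ha21,KfLeTs22}, and our integration by parts is a
variant of the Beta function identity in \cite{KfLeTs22}. What we add is the
normalization \eqref{eq:G}, which makes the integrand monotone. The only results
we use without proof are the existence theory for \eqref{eq:ode} and the general
stability criterion, on which the earlier proofs also rest.

As in \cite{KfLeTs22}, the frequency $\omega=0$ is not considered; for this
case see \cite{FuHa23} in dimension one and \cite{FuHa26} in higher dimensions.
For three powers, where the stability may change several times, see
\cite{Ma08,MoTs23}.

Section \ref{sec:preliminaries} introduces $\theta$ and recalls the stability
criterion. Section \ref{sec:slope} relates $J$ to $G$, and Section
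\ref{sec:endpoints} gives the sign of $G$ at $0$, $1$ and $\theta^*$. Theorem
\ref{thm:main} is deduced in Section \ref{sec:sign}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{The profile equation}

Put
\[
L(r)=ar^\alpha+br^\beta,\qquad a=\frac{2a_p}{p+1},\qquad b=\frac{2a_q}{q+1},
\]
so that $\omega^*=\sup_{r>0}L(r)$. Let $0<\omega<\omega^*$. By
\cite[Theorem 5]{BeLi83}, the profile $\phi=\phi_\omega$ satisfies $\phi'<0$ on
$(0,\infty)$, the number $h=\phi(0)^2$ is the smallest positive root of
$L(h)=\omega$, and $L'(h)>0$. The first integral of \eqref{eq:ode} reads
\begin{equation}\label{eq:first-integral}
(\phi')^2=\phi^2\bigl(\omega-L(\phi^2)\bigr).
\end{equation}
Define
\[
c=hL'(h)=\alpha ah^\alpha+\beta bh^\beta>0,
\qquad
\theta=\frac{\beta bh^\beta}{c}.
\]
Then $1-\theta=\alpha ah^\alpha/c$, and therefore
\begin{equation}\label{eq:normalization}
L(h)-L(hs)=c\,W_\theta(s),\qquad \frac{dh}{d\omega}=\frac hc>0.
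\end{equation}

\begin{lemma}\label{lem:theta}
The map $\omega\mapsto\theta$ is smooth and its derivative never vanishes. As
$\omega$ increases from $0$ to $\omega^*$,
\begin{enumerate}
\item $\theta$ increases from $0$ to $1$ if $a_p>0$, $a_q>0$;
\item $\theta$ decreases from $0$ to $-\infty$ if $a_p>0$, $a_q<0$;
\item $\theta$ decreases from $\theta^*$ to $1$ if $a_p<0$, $a_q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L'$ has at most one positive zero, $h$ runs through the interval on which
$L$ and $L'$ are both positive. In the three cases, this interval is
respectively $(0,\infty)$, $(0,h^*)$ with $L'(h^*)=0$, and $(h_*,\infty)$ with
$L(h_*)=0$. All the claims now follow from the formula
\[
\frac1\theta=1+\frac{\alpha a}{\beta b}\,h^{\alpha-\beta},
\]
whose right side equals $0$ at $h^*$ and $1-\alpha/\beta=1/\theta^*$ at $h_*$.
\end{proof}

\subsection{The stability criterion}

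We quote the criterion used in \cite{Ha21,KfLeTs22}. For its first part see
\cite{GrShSt87,IlKi93}. The second part originates with Comech and Pelinovsky
\cite{CoPe03}; see also \cite{Oh11,Ma12}.

\begin{proposition}\label{prop:criterion}
Let $0<\omega<\omega^*$.
\begin{enumerate}
\item The wave $e^{i\omega t}\phi_\omega$ is stable if $J(\omega)>0$ and
unstable if $J(\omega)<0$.
\item It is unstable if $J(\omega)=0$ and $J'(\omega)\neq0$.
\end{enumerate}
\end{proposition}

\begin{remark}
As the nonlinearity need not be smooth at the origin, we indicate why (2) is
available for every $p>1$. It is the case $n=3$ of \cite[Corollary 2]{Ma12},
applied to even functions. Besides well-posedness, that result requires that $E$
be $C^2$, which holds for $p>1$, and the following two standard facts.

First, on even functions, $(E+\omega M)''(\phi_\omega)$ has one simple negative
eigenvalue, its kernel is $\R\, i\phi_\omega$, and the rest of its spectrum is
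positive and bounded away from $0$. This follows from the theorems of Sturm and
Weyl, since $\phi_\omega>0$ and $\phi_\omega'$ is odd with a single zero.

Second, the real-valued profiles form a $C^3$ curve in $H^1$ with
$\partial_\omega\phi_\omega\neq0$. Indeed, $dh/d\omega>0$, and $\phi_\omega(x)$
is smooth in $(\omega,x)$ because it is positive. For $x\geq1$,
$v=\log\phi_\omega(x)$ is given by
$x-1=\int_v^{\log\phi_\omega(1)}(\omega-L(e^{2w}))^{-1/2}dw$. Locally uniformly
in $\omega$, this integrand is bounded away from $0$ and is bounded together
with each of its derivatives. So $\phi_\omega$ decays exponentially, while the
$\omega$-derivatives of $v$ and $v_x$ grow at most polynomially.

Finally, an even function can be close to $e^{i\sigma}\phi_\omega(\cdot-y)$ only
if $y$ is small. Hence instability among even functions implies instability in
our sense.
\end{remark}

\section{Reformulation of the slope}
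\label{sec:slope}

We begin with the properties of the function $G$ defined in \eqref{eq:G}. For
$0\leq s<1$ we have
\[
Z(s):=-\partial_\theta W_\theta(s)=\int_s^1\bigl(t^{\alpha-1}-t^{\beta-1}\bigr)dt>0,
\qquad
W_{\theta^*}(s)=\frac{s^\alpha-s^\beta}{\beta-\alpha}\geq0 .
\]
Thus $W_\theta>0$ on $[0,1)$ whenever $\theta<\theta^*$. As $s\to1$, Taylor's
formula gives, locally uniformly in $\theta\in\R$,
\begin{equation}\label{eq:taylor}
W_\theta(s)=(1-s)+O\bigl((1-s)^2\bigr),\qquad Z(s)=O\bigl((1-s)^2\bigr).
\end{equation}

\begin{lemma}\label{lem:monotone}
On $(-\infty,\theta^*)$, the function $G$ is finite and of class $C^1$, and
$G'<0$. Moreover,
\[
\lim_{\theta\to-\infty}G(\theta)=+\infty,\qquad
\lim_{\theta\uparrow\theta^*}G(\theta)=G(\theta^*)\in[-\infty,\infty).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, the integrand in \eqref{eq:G} and its $\theta$-derivative
are $O((1-s)^{-1/2})$ on $[0,1)$, locally uniformly in $\theta<\theta^*$. Hence
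$G$ is $C^1$ and
\[
G'(\theta)=-\frac32\int_0^1 Z\,W_\theta^{-5/2}\,ds<0 .
\]
Both limits follow by monotone convergence. For the first one, note that as
$\theta\to-\infty$ the integrand increases to $(1-s)^{-3/2}$, whose integral is
infinite.
\end{proof}

The next lemma shows that $G$ determines the sign of the slope.

\begin{lemma}\label{lem:slope}
For $0<\omega<\omega^*$ we have
\[
J(\omega)=\frac{h}{4c^{3/2}}\,G(\theta).
\]
\end{lemma}

\begin{proof}
Let $V(h,s)=L(h)-L(hs)$. We substitute $\phi(x)^2=hs$ for $x>0$ and use
\eqref{eq:first-integral} to get
\[
M(\phi_\omega)=\int_0^\infty\phi^2\,dx=\frac12\int_0^1hV^{-1/2}\,ds .
\]
Locally uniformly in $h$, the function $V=cW_\theta$ is comparable to $1-s$, and
$\partial_hV=O(1-s)$. We may therefore differentiate under the integral sign.
Since $h\,\partial_hV=c+s\,\partial_sV$, we have
\[
\partial_h\bigl(hV^{-1/2}\bigr)=\partial_s\bigl(sV^{-1/2}\bigr)-\frac c2V^{-3/2}.
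\]
We insert $V=cW_\theta$, then add and subtract
$(1-s)^{-3/2}=2\,\partial_s(1-s)^{-1/2}$:
\begin{align*}
4\sqrt c\,\frac{d}{dh}M(\phi_\omega)
&=\int_0^1\Bigl(2\,\partial_s\bigl(sW_\theta^{-1/2}\bigr)-W_\theta^{-3/2}\Bigr)ds\\
&=2\Bigl[sW_\theta^{-1/2}-(1-s)^{-1/2}\Bigr]_0^1+G(\theta)-2 .
\end{align*}
The function in square brackets equals $-1$ at $s=0$, and it tends to $0$ as
$s\to1$ by \eqref{eq:taylor}. So the right side is $G(\theta)$. It remains to
use $dh/d\omega=h/c$ from \eqref{eq:normalization}.
\end{proof}

\section{The slope at the endpoints}
\label{sec:endpoints}

The finite endpoints of the intervals in Lemma \ref{lem:theta} are $0$, $1$ and
$\theta^*$. At each of them $W_\theta$ has only two terms, so that one
computation covers all three.

\begin{lemma}\label{lem:endpoints}
The values $G(0)$, $G(1)$ and $G(\theta^*)$ have the same sign (positive, zero
or negative) as $5-p$, $5-q$ and $7-2p-q$, respectively.
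\end{lemma}

\begin{proof}
For $\theta=0,1,\theta^*$, the function $W=W_\theta$ is
\[
W(s)=\frac{s^j-s^k}{k-j},\qquad\text{with}\quad
(j,k)=(0,\alpha),\ (0,\beta),\ (\alpha,\beta)\quad\text{respectively}.
\]
The corresponding values of $\kappa=2-2j-k$ are $\frac{5-p}2$, $\frac{5-q}2$ and
$\frac{7-2p-q}2$. We must show that $G(\theta)$ has the sign of $\kappa$.

If $j\geq2/3$, then $\kappa<2-3j\leq0$, and $G(\theta)=-\infty$ because
$W^{-3/2}$ is not integrable at $0$.

Let $j<2/3$. From $sW'=kW-s^j$ we obtain
\[
2\bigl(s^{1-j}W^{-1/2}\bigr)'=\kappa\,s^{-j}W^{-1/2}+W^{-3/2}.
\]
Eliminating $W^{-3/2}$ from \eqref{eq:G} gives
\[
G(\theta)=2+2\Bigl[(1-s)^{-1/2}-s^{1-j}W^{-1/2}\Bigr]_0^1
+\kappa\int_0^1s^{-j}W^{-1/2}\,ds .
\]
Near $s=0$ we have $s^{-j}W^{-1/2}=O(s^{-3j/2})$ with $3j/2<1$. So the last
integral converges, and the function in square brackets tends to $1$ as $s\to0$.
It tends to $0$ as $s\to1$ by \eqref{eq:taylor}. Hence
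$G(\theta)=\kappa\int_0^1s^{-j}W^{-1/2}ds$, which has the sign of $\kappa$.
\end{proof}

\section{Determination of the sign of the slope}
\label{sec:sign}

We now prove Theorem \ref{thm:main}. By Lemma \ref{lem:slope} and Proposition
\ref{prop:criterion}(1), the wave is stable when $G(\theta)>0$ and unstable when
$G(\theta)<0$. By Lemma \ref{lem:monotone}, $G$ is continuous and strictly
decreasing. In each case we read the motion of $\theta$ from Lemma
\ref{lem:theta} and the signs at the endpoints from Lemma \ref{lem:endpoints}.
The frequency at which $G(\theta)=0$ is treated last.

\subsection{The focusing-focusing case}

Here $\theta$ increases from $0$ to $1$. If $q\leq5$, then
$G(\theta)>G(1)\geq0$ and the type is S. If $p\geq5$, then $G(\theta)<G(0)\leq0$
and the type is U. If $p<5<q$, then $G(0)>0>G(1)$. So $J$ has exactly one zero
$\omega_c$, where it passes from positive to negative, and the type is SU.

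\subsection{The focusing-defocusing case}

Here $\theta$ decreases from $0$ to $-\infty$. If $p\leq5$, then
$G(\theta)>G(0)\geq0$ and the type is S. If $p>5$, then $G(0)<0$, while
$G(\theta)\to+\infty$ as $\theta\to-\infty$. So $J$ has exactly one zero
$\omega_c$, where it passes from negative to positive, and the type is US.

\subsection{The defocusing-focusing case}

Here $\theta$ decreases from $\theta^*$ to $1$. If $q\leq7-2p$, then
$G(\theta)>G(\theta^*)\geq0$ and the type is S. If $q\geq5$, then
$G(\theta)<G(1)\leq0$ and the type is U. If $7-2p<q<5$, then
$G(\theta^*)<0<G(1)$. So $J$ has exactly one zero $\omega_c$, where it passes
from negative to positive, and the type is US.

\subsection{The critical frequency}

At $\omega=\omega_c$ we have $G(\theta)=0$. Differentiating the formula of Lemma
\ref{lem:slope} gives
\[
J'(\omega_c)=\frac{h}{4c^{3/2}}\,G'(\theta)\,\frac{d\theta}{d\omega},
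\]
which is nonzero by Lemmas \ref{lem:theta} and \ref{lem:monotone}. By Proposition
\ref{prop:criterion}(2), the wave at $\omega_c$ is unstable. Theorem
\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BeLi83}
H.~Berestycki and P.-L. Lions.
\newblock Nonlinear scalar field equations. I. Existence of a ground state.
\newblock {\em Arch. Rational Mech. Anal.}, 82(4):313--345, 1983.

\bibitem{Ca03}
T.~Cazenave.
\newblock {\em Semilinear Schr\"odinger equations}, volume~10 of {\em Courant
Lecture Notes in Mathematics}.
\newblock Courant Institute of Mathematical Sciences, New York, 2003.

\bibitem{CoPe03}
A.~Comech and D.~Pelinovsky.
\newblock Purely nonlinear instability of standing waves with minimal energy.
\newblock {\em Comm. Pure Appl. Math.}, 56(11):1565--1607, 2003.

\bibitem{FuHa21}
N.~Fukaya and M.~Hayashi.
\newblock Instability of algebraic standing waves for nonlinear Schr\"odinger
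equations with double power nonlinearities.
\newblock {\em Trans. Amer. Math. Soc.}, 374(2):1421--1447, 2021.

\bibitem{FuHa23}
N.~Fukaya and M.~Hayashi.
\newblock Instability of stationary solutions for double power nonlinear
Schr\"odinger equations in one dimension.
\newblock arXiv:2304.14337, 2023.

\bibitem{FuHa26}
N.~Fukaya and M.~Hayashi.
\newblock Instability theory of stationary solutions for nonlinear
Schr\"odinger equations.
\newblock arXiv:2610.39830, 2026.

\bibitem{GrShSt87}
M.~Grillakis, J.~Shatah, and W.~Strauss.
\newblock Stability theory of solitary waves in the presence of symmetry. I.
\newblock {\em J. Funct. Anal.}, 74(1):160--197, 1987.

\bibitem{Had23}
J.~Hadamard.
\newblock {\em Lectures on Cauchy's problem in linear partial differential
equations}.
\newblock Yale University Press, New Haven, 1923.

\bibitem{Ha21}
M.~Hayashi.
\newblock Sharp thresholds for stability and instability of standing waves in a
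double power nonlinear Schr\"odinger equation.
\newblock arXiv:2112.07540, 2021.

\bibitem{IlKi93}
I.~Iliev and K.~Kirchev.
\newblock Stability and instability of solitary waves for one-dimensional
singular Schr\"odinger equations.
\newblock {\em Differential Integral Equations}, 6:685--703, 1993.

\bibitem{KfLeTs22}
P.~Kfoury, S.~Le~Coz, and T.-P. Tsai.
\newblock Analysis of stability and instability for standing waves of the
double power one dimensional nonlinear Schr\"odinger equation.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 360:867--892, 2022.
\newblock arXiv:2112.06529.

\bibitem{Ma08}
M.~Maeda.
\newblock Stability and instability of standing waves for 1-dimensional
nonlinear Schr\"odinger equation with multiple-power nonlinearity.
\newblock {\em Kodai Math. J.}, 31(2):263--271, 2008.

\bibitem{Ma12}
M.~Maeda.
\newblock Stability of bound states of Hamiltonian PDEs in the degenerate cases.
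\newblock {\em J. Funct. Anal.}, 263(2):511--528, 2012.
\newblock Numbering as in arXiv:1107.3629.

\bibitem{MoTs23}
T.~Morrison and T.-P. Tsai.
\newblock On standing waves of 1D nonlinear Schr\"odinger equation with triple
power nonlinearity.
\newblock arXiv:2312.03693, 2023.

\bibitem{Oh95}
M.~Ohta.
\newblock Stability and instability of standing waves for one-dimensional
nonlinear Schr\"odinger equations with double power nonlinearity.
\newblock {\em Kodai Math. J.}, 18(1):68--74, 1995.

\bibitem{Oh11}
M.~Ohta.
\newblock Instability of bound states for abstract nonlinear Schr\"odinger
equations.
\newblock {\em J. Funct. Anal.}, 261(1):90--110, 2011.

\end{thebibliography}

\end{document}
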